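\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amscd}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title[Germs of finite morphisms and trees of rational functions]
{Germs of finite morphisms of smooth surfaces and trees of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kulikov assigned a rational Belyi pair $\beta(F)$ to each germ $F$ of a finite morphism of smooth surfaces whose branch curve has an $ADE$ singularity, and studied the fibres of $\beta$. We extend $\beta$ to arbitrary branch curves, where its values are trees of rational functions, and determine all its fibres. For weighted homogeneous branch curves, and in particular for all $ADE$ types, we list the germs by explicit equations.
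\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A \emph{germ of cover}, or simply a \emph{cover}, is a germ $F:(U,o')\to (V,o)$ of a finite morphism of smooth complex surfaces. Two covers are \emph{isomorphic} if they differ by a change of coordinates in the source, and \emph{equivalent} if a change of coordinates in the target is allowed as well.

In \cite{K1}, Kulikov proved that a cover whose branch curve has an $ADE$ singularity is rigid, and attached to it a rational Belyi pair $\beta(F):\mathbb P^1\to\mathbb P^1$. The fibres of $\beta$ are the subject of \cite{K2}. By Theorem 4 of that article, for a fixed $ADE$ type the fibre $\beta^{-1}(f)$ is obtained from one minimal cover by composing it with maps
$$\vartheta_{m_1,m_2}:(z,w)\mapsto (z^{m_1},w^{m_2}).$$
Whether the fibre is empty is decided there by the cycle types of $f$ together with a ``second necessary condition'', which concerns the resolution graph and the local fundamental group of an auxiliary normal surface. Equations of the covers are found in \cite{K2} for the type ${\bf D}_4$ (Theorem 1) and for the functions $f$ with at most two critical values (Theorem 2). Later, Kulikov \cite{K3} classified the germs of generic morphisms whose branch curve has one characteristic pair. Orevkov \cite{O} extended this to an arbitrary order of ramification along an irreducible curve with image $u^q=v^p$, and wrote the equations in terms of Belyi functions.

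In this article the fibres of $\beta$ are determined for every branch curve, with no assumption on the ramification.

Let $(B,o)\subset (V,o)$ be a reduced curve germ. We leave aside the types ${\bf A}_0$ and ${\bf A}_1$, for which every cover is equivalent to some $\vartheta_{m_1,m_2}$. In the minimal embedded resolution of $B$, contract every exceptional curve that meets at most two other components of the total transform of $B$. We get a map $\sigma:Y\to V$, where $Y$ has cyclic quotient singularities and $E=\sigma^{-1}(o)$ is a tree of smooth rational curves. Denote by $\Delta_y$ the order of the local fundamental group of $Y$ at $y\in E$. The \emph{special points} of $E$ are its double points, the singular points of $Y$, and the points lying on the proper transform of $B$. A special point which is not a double point is an \emph{end}. An end is \emph{dead} if it does not lie on the proper transform of $B$.

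\begin{df}
A \emph{rational tree} over $B$ is a finite morphism $f:C\to E$, where $C$ is a connected nodal curve whose components are copies of $\mathbb P^1$ and whose dual graph is a tree, such that
\begin{itemize}
\item[(1)] $f$ is unramified over the non-special points;
\item[(2)] the double points of $C$ are exactly the preimages of the double points of $E$, and two components of $C$ that meet have different images.
\end{itemize}
The special points, ends and dead ends of $C$ are the preimages of those of $E$.
\end{df}

Let $F$ be a cover unbranched outside $B$, and let $X$ be the normalization of $U\times_VY$. In the diagram
\begin{equation}\label{diag}
\begin{CD}
C=G^{-1}(E) @>>> X @>\tau>> U\\
@VfVV @VGVV @VVFV\\
E @>>> Y @>\sigma>> V
\end{CD}
\end{equation}
the map $f$ is a rational tree (Lemma \ref{cover}), and we put $\beta(F)=f$. If $B$ has an $ADE$ type, then $E$ is a line with three special points and $f$ is Kulikov's Belyi pair.

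We denote by $\beta^{-1}(f)$ the set of isomorphism classes of covers $F$, unbranched outside $B$, for which $\beta(F)$ is isomorphic to $f$ over $E$. A cover with a choice of such an isomorphism is \emph{marked}. Thus $\beta^{-1}(f)$ is the quotient of the set of classes of marked covers by the finite group $\operatorname{Aut}(C/E)$.

Let $J$ be the set of ends of $C$. A \emph{system of indices} is a family $r=(r_j)_{j\in J}$ of positive integers with $r_j=1$ at the dead ends. For a marked cover, each of the remaining ends $j$ lies on the proper transform of one branch of $F^{-1}(B)$, and we let $r_j$ be the ramification index of $F$ along this branch. The branch curve of $F$ is the whole of $B$ exactly when over each branch of $B$ there is an index $r_j>1$.

We now attach some numbers to a pair $(f,r)$. Write $\bar S=f(S)$ and $\bar x=f(x)$, and let $n_S$ be the degree of $f$ on a component $S$. A \emph{flag} is a pair $(S,x)$, where $x$ is a special point of a component $S$. Let $d(S,x)$ be the local degree of $f_{\mid S}$ at $x$, and put
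$$\kappa(S,x)=d(S,x)/\Delta_{\bar x}.$$
Let $K$ be the matrix, indexed by the components of $C$, with
$$K_{SS}=-n_S\,(\bar S^2)_Y,\qquad K_{SS'}=-\kappa(S,x)\ \text{ if } S\cap S'=\{x\},$$
and all other entries zero. Intersection numbers on normal surfaces are the rational numbers defined in \cite{Mu}.

If $x$ is a double point, we say that the flag $(S,x)$ \emph{points to} the components and the ends that $x$ separates from $S$. If $x$ is an end, then $(S,x)$ points to $x$ only. Let $C(S,x)$ and $J(S,x)$ be the sets of components and of ends to which $(S,x)$ points. The \emph{weight} of the flag is
\begin{equation}\label{a}
a(S,x)=\frac{\det K_{C(S,x)}\cdot\prod_{j\in J(S,x)}r_j}{\kappa(S,x)\cdot\prod\kappa(S',x')}.
\end{equation}
Here $K_{C(S,x)}$ is a principal submatrix, the empty determinant is $1$, and the product in the denominator runs over the flags with $S'\in C(S,x)$ that do not point to $S$. Put also
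\begin{equation}\label{m}
\begin{gathered}
R=\prod_{j\in J}r_j,\qquad A_S=\prod_{x\in S}a(S,x),\qquad
m_S=\frac{R\cdot\det K}{\prod\kappa(S',x')},\\
\Delta_x=\frac{m_{S'}}{\kappa(S,x)}\quad\text{if } S\cap S'=\{x\},
\end{gathered}
\end{equation}
where the product in $m_S$ runs over all flags of $C$ that do not point to $S$. We have $m_S\kappa(S,x)=m_{S'}\kappa(S',x)$, so $\Delta_x$ does not depend on the order of $S$ and $S'$.

\begin{df}
A system of indices $r$ is \emph{admissible} if
\begin{itemize}
\item[(a)] on each component the weights are pairwise coprime integers, and at most two of them exceed $1$;
\item[(b)] there are no two components each of which has two flags of weight greater than $1$ that do not point to the other component.
\end{itemize}
\end{df}

In Section \ref{general}, we prove

\begin{thm}\label{main}
Let $f$ be a rational tree over $B$ and $r$ a system of indices. A marked cover with tree $f$ and indices $r$ exists if and only if $r$ is admissible. In this case the numbers $m_S$ and $\Delta_x$ are positive integers, and the degree of the cover is $\sum_{\bar S=E_0}n_Sm_S$ for any component $E_0$ of $E$. The number of isomorphism classes of such marked covers is
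\begin{equation}\label{N}
N=\frac{g}{m_{S_0}}\prod_{(S,x)\text{ \rm points to }S_0}d(S,x),
\end{equation}
where $S_0$ is any component of $C$ and $g$ is the greatest common divisor of all $m_S$ and of all $\Delta_x$ at the double points of $C$.
\end{thm}

The proof constructs the covers. It also shows that the weights \eqref{a} form a splice diagram of $F^{-1}(B)$ in the sense of \cite{EN}.

Each of the numbers $A_S$, $m_S$, $\Delta_x$ in \eqref{m} is $R$ times a rational number depending only on $f$. For an end $j\in S$, let $r_j^0$ be the numerator of $\kappa(S,j)$ in lowest terms. Denote by $R_f$ the least positive multiple $R$ of $\prod_j r^0_j$ for which all $A_S$ and $\Delta_x$ in \eqref{m} are integers. We call a cover in $\beta^{-1}(f)$ \emph{minimal} if $R=R_f$. The next theorem, proved in Section \ref{proof2}, extends \cite[Theorem 4]{K2} to all singularity types and replaces the second necessary condition by a finite arithmetic test.

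\begin{thm}\label{series}
The set $\beta^{-1}(f)$ is non-empty if and only if some admissible system of indices has product $R_f$. The minimal covers are finite in number and have the same degree. The set $\beta^{-1}(f)$ consists exactly of the compositions $F_0\circ\vartheta_{m_1,m_2}$, where $F_0\in\beta^{-1}(f)$ is a minimal cover written in some coordinates $z_1,z_2$ of its source, and
\begin{itemize}
\item[(i)] $\gcd(m_1,m_2)=1$;
\item[(ii)] if $m_i>1$, then $z_i=0$ is a branch of $F_0^{-1}(B)$, and $m_i$ is coprime to the weights of all flags of $F_0$ that do not point to the corresponding end.
\end{itemize}
The cover $F_0$ is determined by the composition.
\end{thm}

Beyond the $ADE$ types, a fibre can contain non-equivalent minimal covers, and the number of minimal covers is unbounded (Subsection \ref{examples}). The equivalence classes of covers with branch curve $B$ are the orbits of $\operatorname{Aut}(V,B,o)$ on the isomorphism classes described above. For a general $B$ we do not compute this action, and we obtain the covers as topological coverings, without equations. For weighted homogeneous $B$ both can be done.

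Let $B$ be given by a polynomial that is homogeneous for coprime positive weights $\operatorname{wt}u=p$, $\operatorname{wt}v=q$. Then $E$ is the line with coordinates $(u^q:v^p)$, and $\Delta_{(0:1)}=q$, $\Delta_{(1:0)}=p$, $\Delta_y=1$ elsewhere. A rational tree is a rational function $f:C=\mathbb P^1\to E$ branched only over the ends. Let $n=\deg f$, let $d_x$ be the local degree of $f$ at $x$, and put
$$e_x=\Delta_{\bar x}/\gcd(\Delta_{\bar x},d_x).$$

\begin{thm}\label{wh}
Let $B$ be weighted homogeneous.
\begin{itemize}
\item[(i)] The set $\beta^{-1}(f)$ is non-empty if and only if $d_x$ divides $\Delta_{\bar x}$ at the dead ends, the numbers $e_x$ are pairwise coprime, and at most two of them exceed $1$. The minimal cover is then unique. There is a cover in $\beta^{-1}(f)$ branched in the whole of $B$ if and only if, in addition, $\#\{x\mid e_x>1\}+l\leq 2$, where $l$ is the number of non-dead ends $y\in E$ with $d_x=\Delta_y$ for all $x\in f^{-1}(y)$.
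\item[(ii)] If $\beta^{-1}(f)\neq\emptyset$, its marked covers correspond bijectively to the families $a=(a_x)_{x\in C}$ of pairwise coprime positive integers such that at most two $a_x$ exceed $1$, $e_x$ divides $a_x$ for all $x$, and $a_x=e_x$ unless $x$ is a non-dead end. Choose coordinates $(x_1:x_2)$ on $C$ so that $a_x=1$ for $x_1x_2\neq0$. Let $m_i$ be the value of $a$ at $x_i=0$, and write $f=(h_1:h_2)$ with coprime forms $h_1,h_2$. Then the cover is
\begin{equation}\label{normal}
u=\sqrt[q]{h_1(z^{m_1},w^{m_2})},\qquad v=\sqrt[p]{h_2(z^{m_1},w^{m_2})}.
\end{equation}
Both roots are polynomials, and the degree of the cover is $n^2m_1m_2/(pq)$.
\item[(iii)] Two covers with branch curve $B$ are equivalent if and only if their pairs $(f,a)$ differ by an automorphism of $C$ and an automorphism of $E$ preserving the numbers $\Delta_y$ and the set of non-dead ends.
\end{itemize}
\end{thm}

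The proof is in Section \ref{proof3}. For the $ADE$ types, the numbers $\Delta_y$ at the three ends are as follows, where $k\geq1$ and an asterisk indicates a dead end:
$$
\begin{array}{llll}
{\bf A}_{2k}: & (2^*,(2k+1)^*,1),\qquad & {\bf E}_6: & (3^*,4^*,1),\\
{\bf A}_{2k+1}: & ((k+1)^*,1,1), & {\bf E}_7: & (2,3^*,1),\\
{\bf D}_{2k+2}: & (k,1,1), & {\bf E}_8: & (3^*,5^*,1),\\
{\bf D}_{2k+3}: & (2^*,2k+1,1). & &
\end{array}
$$
So Theorem \ref{wh} lists, by equations, all the rigid germs considered in \cite{K2}. The case ${\bf D}_4$ of \eqref{normal} is \cite[Theorem 1]{K2}, and the equations of \cite{O} are also of the form \eqref{normal}.

The main tools are Mumford's plumbing \cite{Mu} and the determinant calculus of Eisenbud and Neumann \cite{EN}. Maps of splice diagrams, and Belyi functions on their nodes, were used in work on the Jacobian conjecture by Domrina and Orevkov \cite{DO} and by Borisov \cite{Bo}. Counting covers by gluing data follows the pattern of the classification of lifts of tame coverings of metrized complexes in \cite{ABBR}.

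\section{Preliminary results}

\subsection{Numerical trees.}
A \emph{numerical tree} $\Gamma$ consists of the following data:
\begin{itemize}
\item a finite tree whose vertices are \emph{leaves}, of valency one and indexed by a set $J$, and \emph{inner vertices}, of valency at least three (there is at least one);
\item a positive rational number $\Delta_x$ for each edge $x$;
\item a positive definite symmetric rational matrix $Q$, indexed by the inner vertices, with $Q_{SS'}=-1/\Delta_x$ for an edge $x=SS'$ and zeros at the other places off the diagonal.
\end{itemize}
For an inner vertex $S$ and an edge $x$ at $S$, let $\Gamma(S,x)$ consist of $x$ and of all vertices and edges that $x$ separates from $S$. Put
$$a(S,x)=\det Q_{\Gamma(S,x)}\prod_{x'\in\Gamma(S,x)}\Delta_{x'},\qquad
A_S=\prod_xa(S,x),\qquad \delta=\det Q\prod_{x\in\Gamma}\Delta_x.$$
Lemma \ref{numer} will show that this notation agrees with \eqref{a}. We call $\Gamma$ \emph{unimodular} if $\delta=1$ and, for each $S$, the weights $a(S,x)$ are pairwise coprime integers.

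Assign to the leaves the standard basis vectors $\gamma_j$ of $\Z^J$. Since $Q$ is invertible, there are unique vectors $\gamma_S\in\Q^J$ at the inner vertices such that
\begin{equation}\label{sys}
Q_{SS}\,\gamma_S=\sum_{x=SS'}\frac{\gamma_{S'}}{\Delta_x}.
\end{equation}
The sum is over all neighbours $S'$ of $S$, including leaves. For $x=SS'$ put
$$\Lambda_x=(\Q\gamma_S+\Q\gamma_{S'})\cap\Z^J,\qquad L_S=\sum_{x\text{ at }S}\Lambda_x.$$

The next lemma is a form of the calculus of \cite{EN}. We prove it because we shall apply it to trees that are not yet known to come from a surface.

\begin{lem}\label{lin}
Let $\Gamma$ be unimodular, $S$ an inner vertex and $x=SS'$ an edge.
\begin{itemize}
\item[(i)] If $S'$ is inner, then
$\Delta_x=a(S,x)a(S',x)-\dfrac{A_S}{a(S,x)}\cdot\dfrac{A_{S'}}{a(S',x)}$.
\item[(ii)] $\gamma_S$ is a primitive vector of $\Z^J$. Its $j$-th coordinate is the product of the weights $a(S'',x'')$ such that $S''$ lies on the path from $S$ to the leaf $j$ and $x''$ does not.
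\item[(iii)] $\Z\gamma_S+\Z\gamma_{S'}$ has rank two and index $\Delta_x$ in $\Lambda_x$.
\item[(iv)] Let $c(S,x)$ be the generator of $\Lambda_x/\Z\gamma_S$ with $\gamma_{S'}\equiv\Delta_xc(S,x)$. The abelian group $L_S/\Z\gamma_S$ is generated by the $c(S,x)$, with the single relation $\sum_xc(S,x)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Put $b(S,x)=A_{S'}/a(S',x)$ if $S'$ is inner, and $b(S,x)=0$ if $S'$ is a leaf. If $S'$ is inner, let $P\ni S$ and $P'\ni S'$ be the sets of inner vertices on the two sides of $x$. Then
$$\det Q=\det Q_P\det Q_{P'}-\Delta_x^{-2}\det Q_{P\setminus S}\det Q_{P'\setminus S'}.$$
Multiplying by $\Delta_x\prod_{x'\in\Gamma}\Delta_{x'}$, we get (i). In the same way, expansion of $\det Q$ along the row $S$ gives
\begin{equation}\label{row}
1=A_S\Big(Q_{SS}-\sum_x\frac{b(S,x)}{a(S,x)\Delta_x}\Big).
\end{equation}

Define vectors $\nu(S,x)$ and $\nu'(S,x)$ recursively by
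$$\nu'(S,x)=\sum_{x'\neq x}\frac{A_S}{a(S,x)a(S,x')}\,\nu(S,x'),\qquad
\nu(S,x)=\begin{cases}\nu'(S',x),& S'\text{ inner},\\ \gamma_{S'},& S'\text{ a leaf}.\end{cases}$$
The vector $\nu(S,x)$ is supported on the leaves of $\Gamma(S,x)$, and $\nu'(S,x)$ on the other leaves. The coefficients in the sum are integers without a common factor, so all these vectors are primitive by induction. For the same reason the vector
\begin{equation}\label{gamma}
\gamma_S=\sum_x\frac{A_S}{a(S,x)}\,\nu(S,x)
\end{equation}
is primitive, and it has the coordinates stated in (ii). We check that the vectors \eqref{gamma} solve \eqref{sys}.

Write $a,b,\nu,\nu'$ for the values at $(S,x)$. Then $\gamma_S=(A_S/a)\nu+a\nu'$. If $S'$ is inner, then $\gamma_{S'}=a(S',x)\nu+b\nu'$. If $S'$ is a leaf, then $\gamma_{S'}=\nu$ and $a=\Delta_x$. In both cases, by (i), the determinant of $\gamma_{S'},\gamma_S$ in the basis $\nu,\nu'$ is $\Delta_x$, and
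\begin{equation}\label{nu}
a\gamma_{S'}-b\gamma_S=\Delta_x\nu .
\end{equation}
Divide \eqref{nu} by $a\Delta_x$ and sum over $x$. By \eqref{row} and \eqref{gamma} we obtain \eqref{sys}. This proves (ii).

Since $\nu$ and $\nu'$ are primitive with disjoint supports, $\Lambda_x=\Z\nu\oplus\Z\nu'$, which gives (iii). It follows that $L_S=\bigoplus_x\Z\nu(S,x)$. So $L_S/\Z\gamma_S$ is free, of rank one less than the valency of $S$, and it is generated by the $c(S,x)$. By \eqref{nu} we have $\nu(S,x)\equiv a(S,x)c(S,x)$, and then \eqref{gamma} gives $\sum_xc(S,x)=0$. Comparing ranks, we get (iv).
\end{proof}

\subsection{A smoothness criterion.}
Let $W$ be a germ of normal surface with a resolution whose exceptional divisor is a non-empty tree of smooth rational curves with normal crossings. The \emph{determinant} of a set of exceptional curves is the determinant of their negated intersection matrix. The \emph{arms} of an exceptional curve $S$ are the connected components of the dual graph with $S$ removed. An arm is \emph{heavy} if its determinant exceeds $1$. The following criterion is essentially known; compare \cite{EN} and \cite[Lemma 3.1]{O}.

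\begin{lem}\label{smooth}
The germ $W$ is smooth if and only if
\begin{itemize}
\item[(1)] the exceptional divisor has determinant $1$;
\item[(2)] no curve has three heavy arms;
\item[(3)] there are no two curves each of which has two heavy arms not containing the other curve.
\end{itemize}
If {\rm(1)} holds, the determinants of the arms of each curve are pairwise coprime.
\end{lem}

\begin{proof}
Let $a_i$ be the determinants of the arms of $S$. The whole determinant has the form $-(S^2)\prod_i a_i-\sum_ib_i\prod_{l\neq i}a_l$ with integers $b_i$. This proves the last assertion.

Blowing up a point of the exceptional divisor changes neither the whole determinant nor the determinants of the arms of an old curve $S$. If the point lies on $S$ only, it adds to $S$ one arm of determinant $1$.

Suppose that $W$ is smooth. The resolution is then a composition of blowups, so (1) holds. Let $S_0$ be the first exceptional curve. At the moment when a curve $S$ appears, it has no arms if $S=S_0$. Otherwise it has at most two arms, one of which contains $S_0$. Hence at every later moment $S$ has at most one heavy arm not containing $S_0$, which gives (2). If $S$ and $S'$ violated (3), then $S_0$ would lie in an arm of $S$ not containing $S'$ and in an arm of $S'$ not containing $S$. Such arms are disjoint, so (3) holds.

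Conversely, assume (1)--(3) and contract $(-1)$-curves of valency at most two for as long as possible. The conditions persist. Suppose that some curves remain. Those of valency at most two have self-intersection at most $-2$, and a chain of such curves has determinant greater than $1$. So by (1) there is a curve of valency at least three. If there is only one, it violates (2). If there are several, two of them at maximal distance violate (3). Hence no curve remains, and $W$ is smooth.
\end{proof}

\subsection{Models and their topology.}\label{models}
Let $\tau:X\to W$ be a proper bimeromorphic map onto a germ of normal surface, with exceptional curve $C\neq\emptyset$. Let $B_j\subset X$, $j\in J$, be disjoint irreducible non-compact curve germs meeting $C$, and put $D=C\cup\bigcup B_j$. We call this a \emph{model} if the following holds. The components of $D$ are smooth, and $X$ is smooth outside the singular points of $D$. At each singular point $x$ of $D$, called a special point, $(X,D)$ is the quotient of $\mathbb C^2$ with its two axes by a diagonal cyclic group, of some order $\Delta_x\geq1$, acting freely outside the origin.

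The two branches of $D$ at $x$ have local intersection number $1/\Delta_x$. In the minimal resolution of $X$ they are joined by a chain of determinant $\Delta_x$, which is empty if $\Delta_x=1$ (see \cite[III.5]{BPV}).

Suppose that $C$ is a tree of rational curves with at least three special points on each. Then the dual graph of $D$, with the numbers $\Delta_x$ and the matrix $Q=(-S\cdot S')$, is a numerical tree $\Gamma(X)$. The intersection matrix of $C$ is the Schur complement of the block of the contracted chains in the intersection matrix of the resolution. Therefore $\delta$ is the determinant of the exceptional divisor of the resolution, and $a(S,x)$ is the determinant of the arm of $S$ at $x$, or $1$ if there is no such arm. The curves of the chains have valency at most two, so they cannot violate (2) or (3) of Lemma \ref{smooth}. We conclude that
\begin{equation}\label{crit}
W\text{ is smooth}\iff \delta=1\text{ and the weights of $\Gamma(X)$ satisfy (a) and (b).}
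\end{equation}

We recall the topology of $X\setminus D$. For a small representative it is homotopy equivalent to a compact $3$-manifold $M(X)$, the part over $C$ of the real oriented blowup of $X$ along $D$ (see \cite{KN}; this is the plumbing of \cite{Mu} with the chains collapsed). The part $M_S$ of $M(X)$ over a component $S$ of $C$ is a principal circle bundle over the surface $\Sigma_S$ obtained from $S$ by replacing each special point by a boundary circle. The bundle is trivial, since $\Sigma_S$ has boundary, and its fibre is the meridian of $S$.

Over a special point $x$ lies a torus $T_x$, and the pieces $M_S$ are glued along these tori. The group $H_1(T_x)\simeq\Z^2$ is the local fundamental group of $X\setminus D$ at $x$. In it the meridians of the two branches $S$, $S'$ of $D$ are primitive and span a subgroup of index $\Delta_x$. The meridian of $S'$ projects to $\Delta_x$ times the positive loop around $x$ in $\Sigma_S$.

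\begin{lem}\label{hom}
Let $W$ be smooth. Then $\Gamma(X)$ is unimodular, and there is an isomorphism $H_1(M(X))\simeq\Z^J$ sending the meridians of $B_j$ and $S$ to $\gamma_j$ and $\gamma_S$. It identifies $H_1(T_x)$ with $\Lambda_x$ and $H_1(M_S)$ with $L_S$. The induced isomorphism $H_1(\Sigma_S)\simeq L_S/\Z\gamma_S$ sends the loop around $x$ to $c(S,x)$.
\end{lem}

\begin{proof}
Unimodularity follows from \eqref{crit}. The winding numbers of reduced equations $\varphi_j$ of the branches $\tau(B_j)$ identify the first homology group of their complement with $\Z^J$. The meridian of $S$ goes to $(\ord_S\varphi_j)_j$. The equalities $\operatorname{div}(\tau^*\varphi_j)\cdot S=0$ are the system \eqref{sys}, so this vector is $\gamma_S$.

The image of $H_1(T_x)$ has rank two, lies in $\Lambda_x$, and contains $\Z\gamma_S+\Z\gamma_{S'}$ with index $\Delta_x$. By Lemma \ref{lin}(iii) it is $\Lambda_x$. The group $H_1(M_S)$ is generated by the boundary tori and is free of the same rank as $L_S$, so it maps isomorphically onto $L_S$. The last assertion follows from the definition of $c(S,x)$.
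\end{proof}

\subsection{Covers of a model.}
Each dead end of $E$ is the image of a chain attached to the rest of the total transform of $B$ at one end only. Take a smooth curve germ transversal, at a general point, to the curve at the other end of this chain. Adding the images of these germs to $B$, we get a curve $\widehat B\supset B$. With the proper transforms $B_i$, $i\in I$, of the branches of $\widehat B$, the map $\sigma:Y\to V$ is a model. Here $I$ is the set of ends of $E$.

By \cite{GR}, the connected finite coverings of $V\setminus\widehat B$, or equivalently of $M(Y)$, correspond functorially to the finite maps $F:W\to V$ from germs of normal surfaces that are unbranched outside $\widehat B$. For such a map, form diagram \eqref{diag} with $W$ in place of $U$, taking for $X$ the normalization of $Y$ in the covering.

Near a special point of $Y$, each component of the covering is given by a subgroup of finite index in $\Z^2$, so $G$ is a finite toric map there. Near the other points of $\sigma^{-1}(\widehat B)$ it has the form $(s,t)\mapsto(s^\mu,t)$. Hence $X\to W$ is a model whose special points are the preimages of those of $Y$, and $M(X)\to M(Y)$ is the given covering. Let $\mu_S$ be the ramification index of $G$ along a component $S$ of $D$, and write $r_j=\mu_{B_j}$. Then $M_S\to M_{\bar S}$ is a map of circle bundles over $f:\Sigma_S\to\Sigma_{\bar S}$, of degree $\mu_S$ on the fibres. The map $F$ is unbranched outside $B$ exactly when $r_j=1$ at the dead ends.

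\begin{lem}\label{cover}
If $W$ is smooth, then $f$ is a rational tree. Whenever $f$ is a rational tree, $\Gamma(X)$ is given by
\begin{equation}\label{GammaX}
\Delta_x=\frac{\mu_{S'}}{\kappa(S,x)}\quad (x=SS'),\qquad Q=K\cdot\diag(\mu_S)^{-1},
\end{equation}
where $S$ is a component of $C$ and $S'$ is a component of $D$.
\end{lem}

\begin{proof}
If $W$ is smooth, the resolution of $X$ is obtained from $W$ by blowups, so $C$ is a tree of rational curves. The other conditions follow from the local form of $G$.

The meridian of $S'$ maps to $\mu_{S'}$ times the meridian of $G(S')$. Projecting to $\Sigma_{\bar S}$, we get $\Delta_xd(S,x)=\mu_{S'}\Delta_{\bar x}$. This gives $\Delta_x$ and the entries of $Q$ off the diagonal. The components over $\bar S$ are disjoint, so $\mu_S(S^2)=G^*\bar S\cdot S=n_S(\bar S^2)$ by the projection formula.
\end{proof}

\begin{lem}\label{numer}
Let $f$ be a rational tree and $r$ a system of indices. Attach to the dual graph of $C$ a leaf $B_j$ for each end $j$, and put $\mu_{B_j}=r_j$. Let $\mu_S$ be positive rational numbers with $\mu_S\kappa(S,x)=\mu_{S'}\kappa(S',x)$ at every double point. Then \eqref{GammaX} defines a numerical tree. Its weights are the numbers \eqref{a}, and $\delta=m_S/\mu_S$ for every component $S$.
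\end{lem}

\begin{proof}
The condition on the $\mu_S$ says that $Q$ is symmetric. Since the intersection form on $E$ is negative definite, there is a divisor $Z=\sum c(E_i)E_i$ with positive coefficients that has negative intersection with every component $E_i$ of $E$. The local degrees of $f_{\mid S}$ over a point add up to $n_S$, so
$$\sum_{S'}K_{SS'}\,c(\bar S')=-n_S\,(Z\cdot\bar S)>0.$$
Put $\xi_S=\mu_Sc(\bar S)$. The symmetric matrix $\diag(\xi)\,Q\,\diag(\xi)$ has positive row sums and non-positive entries off the diagonal. So it is positive definite, and so is $Q$.

Orient the edges away from $S$. An edge $x'$ going from $S'$ to $S''$ has $\Delta_{x'}=\mu_{S''}/\kappa(S',x')$, and each vertex other than $S$ is the head of exactly one edge. Hence in $a(S,x)$ and in $\delta$ the factors $\mu_{S''}$ of the inner vertices $S''\neq S$ cancel against those coming from the determinant. What remains is \eqref{a} and $m_S/\mu_S$, respectively.
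\end{proof}

Numbers $\mu_S$ as in Lemma \ref{numer} exist because the dual graph of $C$ is a tree. It follows that $\det K>0$ and that the numbers \eqref{a} and \eqref{m} are always positive. We may therefore take $\mu_S=m_S$. We denote the resulting numerical tree by $\Gamma(f,r)$ and write $m_{B_j}=r_j$. This tree has $\delta=1$.

\section{Description of $\beta^{-1}(f)$: arbitrary branch curve}\label{general}

In this section we prove Theorem \ref{main}.

\subsection{Necessary conditions.}\label{nec}
Let $F:U\to V$ be a marked cover with tree $f$ and indices $r$. By Lemmas \ref{cover} and \ref{numer}, the weights of $\Gamma(X)$ are the numbers \eqref{a}. By \eqref{crit}, $r$ is admissible and $\delta=1$. Thus $\mu_S=m_S$ and $\Gamma(X)=\Gamma(f,r)$. In particular, the $m_S$ and $\Delta_x$ are integers. Counting the sheets of $G$ near a general point of $E_0$ gives the formula for the degree.

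\subsection{Sufficient conditions.}\label{suf}
Let $r$ be admissible. Then $\Gamma(f,r)$ is unimodular, and Lemma \ref{lin} applies to its vectors and lattices $\gamma_S$, $\Lambda_x$, $L_S$ in $\Z^J$. By Lemma \ref{lin}(iv), we may identify $L_S/\Z\gamma_S$ with $H_1(\Sigma_S)$ so that $c(S,x)$ is the loop around $x$. The vectors and lattices $\gamma_{\bar S}$, $\Lambda_{\bar x}$, $L_{\bar S}$ of $\Gamma(Y)$ lie in $\Z^I$, and they have the meaning given by Lemma \ref{hom}. Define
$$\Phi:\Z^J\to\Z^I,\qquad \Phi(\gamma_j)=r_j\gamma_{\bar\jmath}.$$

\begin{lem}\label{Phi}
The numbers $m_S$ are integers, and $\Phi(\gamma_S)=m_S\gamma_{\bar S}$. The map $\Phi$ embeds $\Lambda_x$ in $\Lambda_{\bar x}$ as a subgroup of index $m_Sd(S,x)$. It sends $L_S$ to $L_{\bar S}$ and induces $f_*:H_1(\Sigma_S)\to H_1(\Sigma_{\bar S})$.
\end{lem}

\begin{proof}
Take equation \eqref{sys} for $\Gamma(f,r)$ at $S$, and $n_S$ times equation \eqref{sys} for $\Gamma(Y)$ at $\bar S$. They read
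$$K_{SS}\frac{\gamma_S}{m_S}=\sum_{x=SS'}\kappa(S,x)\frac{\gamma_{S'}}{m_{S'}},\qquad
K_{SS}\,\gamma_{\bar S}=\sum_{x=SS'}\kappa(S,x)\,\gamma_{\bar S'}.$$
The differences $\Phi(\gamma_S)/m_S-\gamma_{\bar S}$ vanish at the leaves. At the inner vertices they therefore solve a homogeneous system with the invertible matrix $K$, and so they vanish there too. Since $\gamma_S$ is integral and $\gamma_{\bar S}$ is primitive, $m_S$ is an integer.

Now $\Phi(\Lambda_x)$ consists of integral vectors of the plane $\Q\gamma_{\bar S}+\Q\gamma_{\bar S'}$, so it lies in $\Lambda_{\bar x}$. Hence $\Phi(L_S)\subset L_{\bar S}$. By Lemma \ref{lin}(iii), the index is $\Delta_{\bar x}m_Sm_{S'}/\Delta_x=m_Sd(S,x)$. Finally, reducing $\Phi(\gamma_{S'})=m_{S'}\gamma_{\bar S'}$ modulo $\gamma_{\bar S}$ shows that $c(S,x)$ goes to
$$(m_{S'}\Delta_{\bar x}/\Delta_x)\,c(\bar S,\bar x)=d(S,x)\,c(\bar S,\bar x).$$
This is its image under $f_*$.
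\end{proof}

Let $P_S$ be the pull-back of the circle bundle $M_{\bar S}$ to $\Sigma_S$. It is a covering of $M_{\bar S}$ of degree $n_S$. Since the bundles are trivial,
$$H_1(P_S)=H_1(\Sigma_S)\times_{H_1(\Sigma_{\bar S})}L_{\bar S}.$$
By Lemma \ref{Phi}, the projection $L_S\to H_1(\Sigma_S)$ and the map $\Phi$ define a homomorphism $\Psi_S$ that fits into the diagram
$$\begin{CD}
0@>>>\Z\gamma_S@>>>L_S@>>>H_1(\Sigma_S)@>>>0\\
@. @VV{m_S}V @VV{\Psi_S}V @| @.\\
0@>>>\Z\gamma_{\bar S}@>>>H_1(P_S)@>>>H_1(\Sigma_S)@>>>0.
\end{CD}$$
So the cokernel of $\Psi_S$ is cyclic of order $m_S$ and is generated by the fibre. Let $M'_S\to P_S$ be the corresponding cyclic covering. It is connected over each fibre. Hence $M'_S$ is a circle bundle over $\Sigma_S$, with one boundary torus for each special point $x\in S$. The preimage of $\Z c(S,x)$ in $L_S$ is $\Lambda_x$. Therefore this torus is the covering of $T_{\bar x}$ given by the subgroup $\Phi(\Lambda_x)\subset\Lambda_{\bar x}$.

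At a double point $x=S\cap S'$, the tori of $M'_S$ and $M'_{S'}$ are thus isomorphic coverings of $T_{\bar x}$. Choose an isomorphism at each double point and glue. We get a connected covering of $M(Y)$, and hence a finite map $F:W\to V$ from a germ of normal surface.

The components of the preimage of $M_{\bar S}$ are pieces $M'_S$. Their bases $\Sigma_S$ map to $\Sigma_{\bar S}$ by $f$, and they are joined in the same way as the components of $C$. This identifies $G^{-1}(E)\to E$ with $f$. The ramification index along $B_j$ is the least $t>0$ with $t\gamma_{\bar\jmath}\in\Phi(\Lambda_j)$. It equals $r_j$, because $\gamma_j$ is primitive. In particular, $F$ is unbranched outside $B$. The ramification index along $S$ is $m_S$. By Lemma \ref{cover} we have $\Gamma(X)=\Gamma(f,r)$, and by \eqref{crit} the germ $W$ is smooth. So $F$ is a marked cover with tree $f$ and indices $r$.

\subsection{The number of covers.}\label{count}
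We first show that the construction gives every marked cover $F$ with tree $f$ and indices $r$. By Subsection \ref{nec} and Lemma \ref{hom}, we have $H_1(M(X))=\Z^J$ and $H_1(M_S)=L_S$, and $F$ induces the map $\Phi$. The map $M_S\to M_{\bar S}$ factors through a covering $M_S\to P_S$, which is the quotient by the subgroup of order $m_S$ of the circle. This cyclic covering is determined by the image of $H_1(M_S)$, which is $\Psi_S(L_S)$. Hence $M_S\simeq M'_S$ over $P_S$, as required.

The possible gluings at a double point $x$ form a torsor under $H_x=\Lambda_{\bar x}/\Phi(\Lambda_x)$. An isomorphism between two of the resulting marked covers is a family of deck transformations of the coverings $M'_S\to P_S$ that carries one set of gluings to the other. The deck transformation $t\in\Z/m_S$ acts on the torus at $x$ as the class of $t\gamma_{\bar S}$ in $H_x$. Order the two components at each double point and put
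$$\partial:\bigoplus_S\Z/m_S\to\bigoplus_{x=S\cap S'}H_x,\qquad
(t_S)\mapsto(t_S\gamma_{\bar S}-t_{S'}\gamma_{\bar S'}).$$
Then the classes of marked covers form a torsor under $\operatorname{coker}\partial$. The kernel of $\partial$ is the group $Z_F$ of automorphisms of $U$ over $V$ that act trivially on $C$.

By Lemma \ref{Phi}, a family $(t_S)$ lies in the kernel if and only if, at each double point, the vector $t_S\gamma_S/m_S-t_{S'}\gamma_{S'}/m_{S'}$ lies in $\Lambda_x$, that is, in $\Z^J$. Therefore
\begin{equation}\label{ZF}
Z_F\simeq\bigcap_S\,\langle\gamma_S/m_S\rangle\subset(\Q/\Z)^J.
\end{equation}
The image $\Theta_S$ of $\Q\gamma_S$ in $(\Q/\Z)^J$ is isomorphic to $\Q/\Z$, so it has exactly one subgroup of each finite order. The subgroup $\langle\gamma_S/m_S\rangle$ has order $m_S$. At a double point, $\Theta_S\cap\Theta_{S'}\simeq\Lambda_x/(\Z\gamma_S+\Z\gamma_{S'})$ has order $\Delta_x$. Hence the order of $Z_F$ divides $g$. On the other hand, the subgroups of order $g$ of $\Theta_S$ and $\Theta_{S'}$ coincide at each double point, so they lie in \eqref{ZF}. Thus $Z_F$ is cyclic of order $g$.

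The double points are in bijection with the flags $(S,x)$ pointing to $S_0$, and each $S\neq S_0$ carries exactly one such flag. Since $|H_x|=m_Sd(S,x)$, we get
$$|\operatorname{coker}\partial|=g\,\frac{\prod_x|H_x|}{\prod_Sm_S}
=\frac{g}{m_{S_0}}\prod_{(S,x)\text{ points to }S_0}d(S,x).$$
Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{series}}\label{proof2}

\subsection{Reflections.}
Let $F$ be a marked cover with tree $f$ and indices $r$. The weight $a(S,j)=r_j/\kappa(S,j)$ at an end is an integer. So $r_j^0$ divides $r_j$, and $r_j/r_j^0$ divides $a(S,j)$. The numbers $A_S$ and $\Delta_x$ are integers as well. Each condition in the definition of $R_f$ says that $R$ is divisible by a fixed integer. Hence $R_f$ divides $R$.

By a \emph{reflection} we mean a non-trivial automorphism of $U$ of finite order that fixes a curve pointwise.

\begin{lem}\label{refl}
If a prime power $\ell^s>1$ divides $R/R_f$, then $Z_F$ contains a reflection of order $\ell^s$.
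\end{lem}

\begin{proof}
The number $\ell^s$ divides every $A_S$, and every $\Delta_x$ at a double point. By (a), each component has exactly one flag whose weight is divisible by $\ell$, and this weight is divisible by $\ell^s$. Call these flags distinguished.

Consider the two flags at a double point. If both were distinguished, or neither, then exactly one of the two terms in Lemma \ref{lin}(i) would be divisible by $\ell$. This is impossible, so exactly one of the two flags is distinguished. The number of components exceeds the number of double points by one. Therefore exactly one distinguished flag is at an end, say $j$. By induction on the distance from $j$, the distinguished flags are those that point to $j$.

For an end $i\neq j$, the weight at $i$ is prime to $\ell$, and hence so is $r_i/r_i^0$. Since $R/R_f$ divides $\prod_{i\in J}r_i/r_i^0$, we conclude that $\ell^s$ divides $r_j$.

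For $i\neq j$, the $i$-th coordinate of $\gamma_S$ is divisible by $\ell^s$. Indeed, the product in Lemma \ref{lin}(ii) contains the weight pointing to $j$ at that vertex of the path from $S$ to $i$ which is nearest to $j$. As $\gamma_S$ is primitive, $\gamma_S\equiv t\gamma_j\pmod{\ell^s}$ with $t$ prime to $\ell$. Applying $\Phi$, we get $m_S\gamma_{\bar S}\equiv0\pmod{\ell^s}$, so $\ell^s$ divides $m_S$. It follows that $\zeta=\gamma_j/\ell^s$ lies in the group \eqref{ZF}. It has order $\ell^s$.

Let $S$ be the component through $j$, and write $\zeta\equiv t_S\gamma_S/m_S$. The difference of these two vectors lies in $\Lambda_j$, so
$$t_S\gamma_{\bar S}\equiv(r_j/\ell^s)\,\gamma_{\bar\jmath}\pmod{\Phi(\Lambda_j)}.$$
Thus near the point $j\in X$, the automorphism $\zeta$ is the deck transformation defined by a multiple of the meridian of $B_{\bar\jmath}$. So it fixes $B_j$ pointwise.
\end{proof}

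\subsection{Reduction to a minimal cover.}
By Cartan's lemma, the cyclic group $Z_F$ acts diagonally in some coordinates $z,w$ on $U$. Its reflections generate a subgroup $Z'\simeq\Z/m_1\times\Z/m_2$, and the quotient map $U\to U_0=U/Z'$ is $\vartheta_{m_1,m_2}$. So $F=F_0\circ\vartheta_{m_1,m_2}$, where $F_0$ is a cover unbranched outside $B$. Since $Z'$ acts trivially on $C$, we have $\beta(F_0)=f$.

By Theorem \ref{main}, the degree of a cover in $\beta^{-1}(f)$ is proportional to the product of its indices. For $F_0$ this product is therefore $R/(m_1m_2)$. It is a multiple of $R_f$, and by Lemma \ref{refl} it is at most $R_f$. Hence $F_0$ is minimal and $|Z'|=R/R_f$. Together with Theorem \ref{main}, this proves the criterion of non-emptiness. Only finitely many systems of indices have product $R_f$. So by Theorem \ref{main} the minimal covers are finite in number, and they have the same degree.

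Now let $F_0\in\beta^{-1}(f)$ be written in arbitrary coordinates $z_1,z_2$, and let $F=F_0\circ\vartheta_{m_1,m_2}$. The cover $F$ is unbranched outside $B$ if and only if $z_i=0$ lies in $F_0^{-1}(B)$ whenever $m_i>1$. Assume this. Then $\vartheta_{m_1,m_2}$ lifts to a Galois cover $X\to X_0$ with group $\Z/m_1\times\Z/m_2$. Its inertia subgroup over a component $S$ is generated by $(\ord_Sz_1,\ord_Sz_2)$.

If this subgroup is the whole group for every $S$, then the exceptional curve of $X$ maps isomorphically onto that of $X_0$, and $\beta(F)=f$. Otherwise $\beta(F)$ has larger degree than $f$ over some component of $E$. So $F\in\beta^{-1}(f)$ if and only if $\gcd(m_1,m_2)=1$ and each $m_i$ is coprime to all the orders $\ord_Sz_i$. Suppose that $z_i=0$ is the branch at the end $j$. By Lemmas \ref{hom} and \ref{lin}(ii), these orders are products of weights of flags not pointing to $j$, and every such weight occurs in one of them. This gives conditions (i) and (ii).

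Finally, suppose that these conditions hold and that $F_0$ is minimal. The Galois group of $\vartheta_{m_1,m_2}$ lies in $Z_F$, is generated by reflections, and has order $R/R_f$. So it is $Z'$, and $F_0$ is determined by $F$. \qed

\subsection{Two examples.}\label{examples}

\begin{ex}
Let $B$ be given by $(v^2-u^3)(u^2-v^3)=0$. The curve $E$ has two components, each of self-intersection $-3/10$. On each of them place the dead end ($\Delta=2$) at $0$, the other end ($\Delta=1$) at $1$, and the double point ($\Delta=5$) at $\infty$. Let $C$ consist of two lines joined at $\infty$, each mapped to its component of $E$ by $(2t^2-1)^2$. Then
$$K=\frac15\begin{pmatrix}6&-4\\-4&6\end{pmatrix},\qquad
A_S=\frac{3R}8,\quad m_S=\frac R4,\quad\Delta_x=\frac{5R}{16},\quad R_f=16.$$
On each line, the weights at $t=0,1,-1$ are $r_0/2$, $r_1$, $r_{-1}$, and the weights at the dead ends are $1$. The weight at $\infty$ is $3/4$ times the product of the indices on the other line. So on each line we may take $(r_0,r_1,r_{-1})=(4,1,1)$ or $(2,2,1)$. We get minimal covers of degree $16$, with branch curve $B$ and the same tree, whose ramification indices differ. They are not equivalent.
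\end{ex}

\begin{ex}
Let $B$ be given by $v(v-u^{3s})(v-u^{3s+3})=0$, $s\geq2$. Then $E=E_1\cup E_2$, with $(E_1^2)=-(s+1)/(3s)$ and $(E_2^2)=-1/3$. On $E_1$ place the double point ($\Delta=3$) at $0$, the non-dead end at $1$, and the dead end ($\Delta=3s$) at $\infty$. On $E_2$ place the ends at $0$ and $1$ and the double point at $\infty$. Map a line $S_0$ to $E_1$ by $(1-t^s)^3$. At each zero of this function attach, by its point $\infty$, a line $S_i$ mapped to $E_2$ by $t^2(3-2t)$.

We have $K_{00}=s+1$, $K_{ii}=1$, $K_{0i}=K_{i0}=-1$. Take $r_j=\kappa(S,j)$ at all ends. Then all $m_S$ are $1$, and all weights are $1$ except $a(S_i,\infty)=2$ for $1\leq i\leq s$. By \eqref{N} there are $3^s$ marked covers, and they are minimal. Since $\operatorname{Aut}(C/E)$ has order $s$, the fibre contains at least $3^s/s$ minimal covers of degree $3s$.
\end{ex}

\section{Proof of Theorem \ref{wh}}\label{proof3}

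\subsection{The fibres.}
Consider the blowup of $V$ with weights $(p,q)$. Its exceptional curve is the line with coordinates $(u^q:v^p)$, and it has cyclic quotient points of orders $q$ at $(0:1)$ and $p$ at $(1:0)$. Its minimal resolution is an embedded resolution of $B$. Since $B$ is not of type ${\bf A}_0$ or ${\bf A}_1$, at least three points of the line are singular on the surface or lie on the proper transform of $B$. Hence this embedded resolution is minimal, and the weighted blowup is $Y$.

The curve $C$ has no double points. Formula \eqref{a} becomes $a_x=r_x\Delta_{\bar x}/d_x$, condition (b) is empty, and \eqref{N} gives $N=1$. For a positive integer $a_x$, the number $r_x=a_xd_x/\Delta_{\bar x}$ is an integer if and only if $e_x$ divides $a_x$. It equals $1$ if and only if $d_x$ divides $\Delta_{\bar x}$ and $a_x=e_x$. At the non-special points we have $e_x=1$, and we put $a_x=1$ there.

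Theorem \ref{main} now gives the bijection in (ii). If some family $a$ is allowed, then so is $a=e$. This gives the criterion of non-emptiness and the uniqueness of the minimal cover.

The branch of $B$ through an end $y$ lies in the branch curve if and only if $a_xd_x>\Delta_y$ for some $x$ over $y$. For each of the $l$ ends counted in (i), this requires a point over $y$ with $a_x>1=e_x$. So the inequality in (i) is necessary. Conversely, suppose that it holds, and choose one point over each of these $l$ ends. Obtain $a$ from $e$ by multiplying by distinct large primes at the chosen points and at the non-dead ends with $e_x>1$. This family is allowed. Let $y$ be a non-dead end over which nothing was changed. Then $\Delta_y$ divides all $d_x$ over $y$, and some $d_x$ exceeds $\Delta_y$. Hence the cover is branched in the whole of $B$.

\subsection{The equations.}
For $y=(y_1:y_2)\in E$, the polynomial $y_2u^q-y_1v^p$ equals $\varphi_y^{\Delta_y}$ with $\varphi_y$ irreducible. Likewise, a linear form vanishing at $x\in C$, evaluated at $(z^{m_1},w^{m_2})$, equals $\psi_x^{a_x}$ with $\psi_x$ irreducible. Therefore
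$$(y_2h_1-y_1h_2)(z^{m_1},w^{m_2})=\text{const}\cdot\prod_{f(x)=y}\psi_x^{a_xd_x}.$$
Since $\Delta_y$ divides $a_xd_x$, the roots in \eqref{normal} are polynomials. They vanish simultaneously only at the origin, so they define a cover $F$, and
$$F^*\varphi_y=\text{const}\cdot\prod_{f(x)=y}\psi_x^{a_xd_x/\Delta_y}.$$
The Jacobian of $F$ is homogeneous for the weights $(m_2,m_1)$, so its zero set is a union of curves $\psi_x=0$. By the last formula, the ramification index along $\psi_x=0$ is $r_x$ if $x$ is an end, and $1$ otherwise. Thus $F$ is unbranched outside $B$.

The weighted blowups of $U$ and $V$ are the normalized graphs of $(z^{m_1}:w^{m_2})$ and $(u^q:v^p)$, and $(u^q:v^p)=f(z^{m_1}:w^{m_2})$. So $F$ lifts to a finite map of these blowups, which restricts to $f$ on the exceptional curves. Hence $F$ is a marked cover with tree $f$ and indices $r$. It is the only one, since $N=1$. As $(E^2)_Y=-1/(pq)$, formula \eqref{m} gives $m_C=nm_1m_2/(pq)$, and the degree of $F$ is $nm_C$. This proves (ii).

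\subsection{Equivalence.}
An equivalence of two covers with branch curve $B$ preserves $B$, so it lifts to diagram \eqref{diag}. It induces automorphisms of $C$ and $E$ as in (iii).

Conversely, an automorphism $\alpha$ of $E$ that preserves the numbers $\Delta_y$ is induced by a weighted homogeneous automorphism $\widetilde\alpha$ of $V$. This automorphism is linear if $p=q=1$ and diagonal if $p,q>1$. If $p=1<q$, it has the form $(u,v)\mapsto(u,cv+c'u^q)$, and the case $q=1<p$ is symmetric. If $\alpha$ preserves the set of non-dead ends, then $\widetilde\alpha$ preserves $B$. If $F$ corresponds to $(f,a)$, then $\widetilde\alpha\circ F$ corresponds to $(\alpha\circ f,a)$. Now (iii) follows from (ii). \qed

\begin{rem}
For functions with at most two critical values, Theorem \ref{wh} also yields some covers that are missing from Theorem 2 of the arXiv version of \cite{K2}. For instance, the cover $u=z^5$, $v=(z^{10}+w^3)^2$ is branched in the curve $uv(v-u^4)=0$ of type ${\bf D}_{10}$, and its Belyi pair is $(x_1^2:(x_1+x_2)^2)$. It has the shape of the first ${\bf D}_{2k+2}$ series of that theorem with $n=k_2=2$, but is excluded there by the condition that $n$ and $k_2$ be coprime.
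\end{rem}

\end{document}
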